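\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\bis}{bis}
\DeclareMathOperator{\codim}{codim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{On the existence of bisection fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polyhedral norms, bisectors, fiber polytopes, Gale diagrams}
\subjclass[2020]{46B20, 52B12, 52A21, 52B35}

\begin{document}
\maketitle

\begin{abstract}
The bisection fan of a polyhedral norm, if it exists, records which maximal cells occur in the bisector of two points. Jal and Jochemko proved that it exists in the plane and asked whether it always does. We show that all polyhedral norms on $\R^d$ have a bisection fan if and only if $d\le 3$. For $d\geq 4$, the unit balls without one are dense, and the smallest have $2d+4$ facets. More generally, the cells of dimension at least $d-k$ define a fan for all polyhedral norms if and only if $d\le 2k+1$, and this fan is then the normal fan of a fiber polytope. We also show that polarity does not preserve the existence of the bisection fan in any dimension $d\ge4$.
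\end{abstract}

\section{Introduction}

The points that are equally far from two given sites form their bisector, and bisectors are the pieces from which Voronoi diagrams are assembled. Suppose that distance is measured in a norm $\|\cdot\|$ whose unit ball is a centrally symmetric polytope $P\subset\R^d$. Then the bisector of $0$ and $a$ is a polyhedral complex \cite[Proposition 1]{CJS} with cells
\[
\bis_{F,G}(0,a)\ =\ \{x\in C_F\cap(a+C_G)\colon \|x\|=\|x-a\|\}\,,
\]
where $F,G$ are faces of $P$ and $C_F$ is the cone over $F$. Which of these cells are non-empty depends on $a$.

For the tropical norm, Criado, Joswig and Santos \cite{CJS} showed that the pairs of facets with a non-empty cell are governed by a polyhedral fan, the \emph{bisection fan}. Jal and Jochemko \cite{JJ} defined this fan for arbitrary polyhedral norms. They proved that it exists for all polygons, for the $\ell_1$- and $\ell_\infty$-norms, and for the discrete Wasserstein norm. They asked whether every centrally symmetric polytope admits a bisection fan \cite[Question 2]{JJ}, a question they left open already for $d=3$. They also raised the possibility that the polar of a polytope with a bisection fan again has one \cite[Section 9]{JJ}.

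In this article we settle both questions in every dimension.

\medskip
\textit{Main contributions:}
We attach to $P$ a polytope $\Sigma(P)$, whose normal fan keeps track of all cells of the bisector, and we determine how many cells are needed to recover this fan.
\begin{itemize}
\item For $d\le3$ the bisection fan always exists and is the normal fan of $\Sigma(P)$ (Theorem~\ref{thm:exist}). We describe its walls explicitly (Corollary~\ref{cor:walls}).
\item For every $d\ge4$ there is an explicit polytope with $2d+4$ facets and no bisection fan (Theorem~\ref{thm:example}). One of its equivalence classes of bisectors is not even convex. The number $2d+4$ is the smallest possible (Theorem~\ref{thm:few}).
\item Recording all cells of dimension at least $d-k$ leads to the bisection fan of order $k$. It exists for all $P$ if $d\le 2k+1$ (Theorem~\ref{thm:exist}). If $d\ge2k+2$, then the polytopes for which it does not exist are dense (Theorem~\ref{thm:dense}).
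\item For every $d\geq4$ there is a polytope that has a bisection fan while its polar has none (Theorem~\ref{thm:polar}).
\end{itemize}

\textit{Related work:}
Bisection cones and their basic properties are due to Jal and Jochemko \cite{JJ}. We know of no existence results beyond those in \cite{CJS,JJ}, and of no earlier counterexample. The possibility of taking lower-dimensional cells into account is mentioned in \cite[Section 3.1]{CJS}. Horv\'ath and Martini \cite{HM} study bisectors through the chords of the unit ball parallel to $a$, as we do in Section~\ref{sec:chords}.

The polytope $\Sigma(P)$ is a fiber polytope in the sense of Billera and Sturmfels \cite{BS}. The subdivisions behind it arise by bending the polar of $P$ along a hyperplane, a device used by Goodman and Pach \cite{GP}. The dimension count in Proposition~\ref{prop:key} is adapted from Dey's proof \cite{Dey} that a triangulation in $\R^d$ is determined by its $\lfloor d/2\rfloor$-dimensional faces. The diagrams in Theorem~\ref{thm:dense} modify the classical Gale diagrams given by regular polygons with an odd number of vertices.

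\medskip
\textit{Outline:}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:polytope} introduces $\Sigma(P)$ and proves the existence theorem. Section~\ref{sec:few} treats polytopes with few facets and contains the explicit counterexample. Section~\ref{sec:chords} develops a local obstruction, which we apply to polarity in Section~\ref{sec:polar}. We close with open questions in Section~\ref{sec:outlook}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Ziegler} for background on polytopes. Throughout, $d\ge2$, $P=-P\subset\R^d$ is a full-dimensional polytope, and $Q$ is its polar. Faces of $P$ are always non-empty and proper, and $\codim F=d-\dim F$. The face of $Q$ dual to $F$ is denoted by $F^\diamond$. If $F$ is a facet, then $F^\diamond$ is a vertex $u_F$. The linear span of $F^\diamond\times\{1\}$ is
\[
\Lambda_F\ =\ \{(w,\beta)\in\R^d\times\R\colon \inner{w}{x}=\beta\text{ for all }x\in F\}\,,
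\]
and it has dimension $\codim F$.

For faces $F,G$, the \textbf{bisection cone} $\B_{F,G}$ is the set of all $a$ with $\bis_{F,G}(0,a)\ne\emptyset$. A point lies in this cell exactly if it can be written as $tx=a+tx'$ with $t\ge0$, $x\in F$ and $x'\in G$. Hence, as in \cite[Proposition 3.2]{JJ},
\begin{equation}\label{eq:cone}
\B_{F,G}\ =\ \{t(x-x')\colon t\ge0,\ x\in F,\ x'\in G\}\,.
\end{equation}
Thus $\B_{F,G}=\B_{-G,-F}=-\B_{G,F}$ is a polyhedral cone of dimension $\dim\aff(F\cup G)$. It is full-dimensional if and only if $\Lambda_F\cap\Lambda_G=0$. For $a$ in its interior, the cell has dimension $d+1-\codim F-\codim G$.

\begin{lem}\label{lem:facets}
Let $F$ be a facet of $P$.
\begin{itemize}
\item[(i)] $\B_{F,F}=u_F^\perp$ and $\B_{F,-F}=C_F$.
\item[(ii)] The union of the cones $\B_{F,G}$ over all facets $G\neq F$ is $\{a\colon\inner{u_F}{a}\ge0\}$.
\item[(iii)] If the facet $G\neq F$ shares a ridge with $F$, then $\B_{F,G}=\{a\colon \inner{u_F}{a}\ge0\ge\inner{u_G}{a}\}$.
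\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) are \cite[Propositions 3.1 and 3.5]{JJ}. In (iii), the inclusion $\subseteq$ follows from \eqref{eq:cone}. Given $a$ in the right-hand side, choose $e$ with $\inner{u_G}{e}=0$ and $\inner{u_F}{a+e}=0$. If $z$ is in the relative interior of the ridge and $\varepsilon>0$ is small, then $z+\varepsilon(a+e)\in F$ and $z+\varepsilon e\in G$. So $a\in\B_{F,G}$.
\end{proof}

\begin{dfn}
For $k\ge1$, the \textbf{$k$-type} of $a\in\R^d$ is
\[
T_k(a)\ =\ \{(F,G)\colon \codim F+\codim G\le k+1,\ a\in\B_{F,G}\}\,.
\]
The point $a$ is in \textbf{$k$-general position} if $T_k$ is constant near $a$. A polyhedral fan $\Delta$ is a \textbf{bisection fan of order $k$} if any two points in $k$-general position have the same $k$-type exactly when they lie in the interior of the same maximal cone of $\Delta$.
\end{dfn}

For $k=1$ only pairs of facets occur, and this is the bisection fan of \cite[Definition 2.6]{JJ}. In this case we drop $k$ from the terminology. By Lemma~\ref{lem:facets}, if $a$ is in general position, then all $\inner{u_F}{a}$ are non-zero, and $T_1(a)$ determines their signs as well as the facet cone containing $a$.

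A \textbf{bad triple} of order $k$ consists of points $a$, $b$ and $c=\frac12(a+b)$ in $k$-general position with $T_k(a)=T_k(b)\ne T_k(c)$.

\begin{lem}\label{lem:criteria}
\begin{itemize}
\item[(i)] Let $\Delta$ be a complete fan. If $T_k$ is constant on the interior of each maximal cone and takes different values for different maximal cones, then $\Delta$ is a bisection fan of order $k$.
\item[(ii)] If $P$ has a bad triple of order $k$, then it has no bisection fan of order $k$.
\end{itemize}
\end{lem}

\begin{proof}
A point that is not interior to a maximal cone lies in two maximal cones, so it is not in $k$-general position. This gives (i). Part (ii) holds because the interior of a cone is convex.
\end{proof}

\section{Bisection polytopes and bisection fans}\label{sec:polytope}

In this section we prove the existence theorem. For $a\in\R^d$ and $y\in Q$ let
\begin{equation}\label{eq:g}
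g_a(y)\ =\ \max\{\lambda\inner{p}{a}-(1-\lambda)\inner{q}{a}\colon p,q\in Q,\ \lambda\in[0,1],\ y=\lambda p+(1-\lambda)q\}\,.
\end{equation}
As a function of $y$, this is the least concave function on $Q$ above $|\inner{\cdot}{a}|$. It is continuous and piecewise linear, and so it induces a regular subdivision $\mathcal S_a$ of $Q$. If $y$ lies in a face of $Q$, then only points of that face contribute to \eqref{eq:g}. Hence $g_a=|\inner{\cdot}{a}|$ on every face on which $\inner{\cdot}{a}$ does not change sign.

As a function of $a$, the number $g_a(y)$ is the support function of the fiber over $y$ of the projection of $\conv\{(p,\pm p)\colon p\in Q\}$ to its first factor $Q$. In particular, $g_{a+b}\le g_a+g_b$. The Minkowski integral of the fibers of a projection of polytopes is a polytope \cite[Section 1]{BS}, so we may make the following definition.

\begin{dfn}
The \textbf{bisection polytope} $\Sigma(P)$ is the polytope with support function $h(a)=\int_Qg_a(y)\,dy$. Its normal fan is denoted by $\Delta_P$. A point is \textbf{generic} if it lies in the interior of a maximal cone of $\Delta_P$.
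\end{dfn}

Two points $a,b$ lie in a common cone of $\Delta_P$ if and only if $h(a+b)=h(a)+h(b)$. By continuity this is equivalent to
\begin{equation}\label{eq:add}
g_{a+b}\ =\ g_a+g_b
\end{equation}
holding on all of $Q$. In particular, $a\mapsto g_a(y)$ is linear on each cone of $\Delta_P$.

For faces $F,G$ of $P$, fix points $p_0$ and $q_0$ in the relative interiors of $F^\diamond$ and $G^\diamond$, and put
\[
\delta_{F,G}(a)\ =\ 2g_a\bigl(\tfrac12(p_0+q_0)\bigr)-\inner{p_0-q_0}{a}\ \geq\ 0\,.
\]

\begin{lem}\label{lem:member}
The following are equivalent.
\begin{itemize}
\item[(i)] $a\in\B_{F,G}$.
\item[(ii)] Some affine function $\ell\ge g_a$ on $Q$ equals $\inner{\cdot}{a}$ on $F^\diamond$ and $-\inner{\cdot}{a}$ on $G^\diamond$.
\item[(iii)] $g_a(\lambda p+(1-\lambda)q)=\lambda\inner{p}{a}-(1-\lambda)\inner{q}{a}$ for all $p\in F^\diamond$, $q\in G^\diamond$ and $\lambda\in[0,1]$.
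\item[(iv)] $\delta_{F,G}(a)=0$.
\end{itemize}
Moreover, $\B_{F,G}$ is a union of cones of $\Delta_P$.
\end{lem}

\begin{proof}
Write $\ell(y)=t-\inner{y}{m}$. Then $\ell\ge g_a$ if and only if $\ell\ge\pm\inner{\cdot}{a}$ on $Q$, that is, $\|m\pm a\|\le t$. In this case the two equalities in (ii) say that $m+a\in tF$ and $m-a\in tG$. By \eqref{eq:cone}, (i) and (ii) are therefore equivalent.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow from \eqref{eq:g}. Assume (iv), and take an affine $\ell\ge g_a$ that touches $g_a$ at $\frac12(p_0+q_0)$. The non-negative affine functions $\ell-\inner{\cdot}{a}$ and $\ell+\inner{\cdot}{a}$ vanish at $p_0$ and $q_0$, respectively. Hence they vanish on $F^\diamond$ and $G^\diamond$, which is (ii).

Finally, $\delta_{F,G}$ is linear and non-negative on each cone of $\Delta_P$, so its zero set in that cone is a face.
\end{proof}

Consequently, every $T_k$ is constant on the interior of each maximal cone of $\Delta_P$, and a bisection cone containing a generic point is full-dimensional. The next proposition is the main step towards telling the maximal cones apart.

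\begin{prop}\label{prop:key}
Let $a,b$ be generic with $T_k(a)=T_k(b)$. Let $E$ be a face of $Q$, possibly $Q$ itself, with $\dim E\le2k+1$. Then \eqref{eq:add} holds on $E$.
\end{prop}

\begin{proof}
The function $g_a+g_b$ is affine on each cell of the common refinement of $\mathcal S_a$ and $\mathcal S_b$, while $g_{a+b}$ is concave. It therefore suffices to prove $g_{a+b}(y)\ge g_a(y)+g_b(y)$ for each vertex $y\in E$ of this refinement.

Let $\sigma\in\mathcal S_a$ and $\tau\in\mathcal S_b$ be the cells with $y$ in their relative interiors. They lie in $E$, and their affine hulls meet only in $y$. Thus $\dim\sigma+\dim\tau\le2k+1$, and by symmetry we may assume $\dim\sigma\le k$.

The cell $\sigma$ is the set where some affine function $\ell\ge g_a$ equals $g_a$. Let $A$ and $B$ be the faces of $Q$ on which $\ell=\inner{\cdot}{a}$ and $\ell=-\inner{\cdot}{a}$, respectively. They are proper because $a\neq0$ forces $\ell(0)>0$, and one of them may be empty. By \eqref{eq:g} we have $\sigma=\conv(A\cup B)$.

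Suppose first that one of the two faces is empty. Then $\sigma$ is a face of $Q$ on which $\inner{\cdot}{a}$ does not change sign. Since $T_1(a)=T_1(b)$, the functions $\inner{\cdot}{a}$ and $\inner{\cdot}{b}$ have the same sign at each vertex of $Q$. So $g_{a+b}(y)=|\inner{y}{a+b}|=g_a(y)+g_b(y)$.

Otherwise $A=F^\diamond$ and $B=G^\diamond$ for faces $F,G$ of $P$, and $a\in\B_{F,G}$ by Lemma~\ref{lem:member}. As $a$ is generic, $\Lambda_F\cap\Lambda_G=0$. Hence
\[
\codim F+\codim G\ =\ \dim(\Lambda_F+\Lambda_G)\ =\ \dim\sigma+1\ \le\ k+1\,.
\]
So $(F,G)\in T_k(a)=T_k(b)$. Write $y=\lambda p+(1-\lambda)q$ with $p\in A$ and $q\in B$. Applying Lemma~\ref{lem:member}(iii) to both $a$ and $b$ gives
\[
g_a(y)+g_b(y)\ =\ \lambda\inner{p}{a+b}-(1-\lambda)\inner{q}{a+b}\ \le\ g_{a+b}(y)\,.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:exist}
If $d\le2k+1$, then $\Delta_P$ is a bisection fan of order $k$ for every centrally symmetric polytope $P\subset\R^d$. In particular, every centrally symmetric polytope of dimension at most $3$ admits a bisection fan.
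\end{thm}

\begin{proof}
By Proposition~\ref{prop:key} with $E=Q$, generic points of the same $k$-type lie in a common cone of $\Delta_P$, and hence in the interior of the same maximal cone. Now apply Lemma~\ref{lem:criteria}(i).
\end{proof}

The walls of $\Delta_P$ can be read off from $P$.

\begin{cor}\label{cor:walls}
A point is non-generic if and only if it lies in a cone $\B_{F,G}$ with $\dim F+\dim G\le d-2$.
\end{cor}

\begin{proof}
Such a cone has dimension at most $d-1$, so it contains no generic point. Conversely, let $a\ne0$ be non-generic. By the proof of Theorem~\ref{thm:exist} with $k=d$, it is not in $d$-general position, so it lies on the boundary of some $\B_{F',G'}$. Choose faces $F\subseteq F'$ and $G\subseteq G'$ with $a\in\B_{F,G}$ and $\dim F+\dim G$ minimal. Then $a$ lies in the relative interior of $\B_{F,G}$. So this cone is contained in a hyperplane supporting $\B_{F',G'}$ at $a$.

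The linear map $(tx,tx',t)\mapsto t(x-x')$ is injective on the cone over $F\times G$. Otherwise we could move a preimage of $a$ along the kernel to a proper face, against minimality. Hence $\dim F+\dim G+1=\dim\B_{F,G}\le d-1$.
\end{proof}

For $d=2$ this recovers \cite[Theorem 4.3]{JJ}. For $d=3$ it says that the bisection fan is cut out by the sectors $\pm\cone(e-v)$, where $e$ is an edge and $v$ is a vertex of $P$.

\section{Polytopes with few facets}\label{sec:few}

In this section we determine the least number of facets of a polytope without a bisection fan. We start with the positive result.

\begin{thm}\label{thm:few}
Every centrally symmetric $d$-polytope with at most $2d+2$ facets admits a bisection fan.
\end{thm}

\begin{proof}
Linear images of the cube are covered by \cite[Theorem 5.2 and Proposition 3.8]{JJ}. If $P$ has $2d+2$ facets, then after a linear isomorphism
\[
P\ =\ \Bigl\{x\in[-1,1]^{d+1}\colon \sum\nolimits_lc_lx_l=0\Bigr\}\,,\qquad 0\le c_i<\sum\nolimits_{l\ne i}c_l\,.
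\]
The strict inequalities express that all the sets $F_i^\pm=\{x\in P\colon x_i=\pm1\}$ are distinct facets. We work in the hyperplane $\sum_l c_lx_l=0$, where $\|a\|=\max_l|a_l|$.

Let $i\ne j$. Since $|c_i-c_j|<\sum_{l\ne i,j}c_l$, the facets $F_i^+$ and $F_j^-$ share a ridge. The same holds for $F_i^+$ and $F_j^+$ unless $c_i+c_j\ge\sum_{l\ne i,j}c_l$, in which case we call $\{i,j\}$ heavy. For a heavy pair put
\[
\psi_{ij}(a)\ =\ \sum_{l\ne i,j}c_l(\|a\|-|a_l|)-c_i(\|a\|-|a_i|)-c_j(\|a\|-|a_j|)\,.
\]
By \eqref{eq:cone}, $a\in\B_{F_i^+,F_j^+}$ if and only if there are $t\geq0$ and $m$ with $\sum_l c_lm_l=0$, with $|m_l|\le t-|a_l|$ for all $l$, and with $m_i+a_i=m_j-a_j=t$. This means that $a_i\ge0\ge a_j$ and that, for some $t\ge\|a\|$,
\[
c_i(t-|a_i|)+c_j(t-|a_j|)\ \le\ \sum_{l\ne i,j}c_l(t-|a_l|)\,.
\]
As the pair is heavy, the best choice is $t=\|a\|$. Therefore
\begin{equation}\label{eq:heavy}
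\B_{F_i^+,F_j^+}\ =\ -\B_{F_i^-,F_j^-}\ =\ \{a\colon a_i\ge0\ge a_j,\ \psi_{ij}(a)\ge0\}\,.
\end{equation}
If $a_ia_j\ge0$, then $c_i|a_i|+c_j|a_j|\le\sum_{l\ne i,j}c_l|a_l|$, and so $\psi_{ij}(a)\le0$.

Let $\Delta_0$ be the common refinement of the face fan of $P$ and the arrangement of the hyperplanes $a_l=0$. Each $\psi_{ij}$ is continuous, and it is linear on the cones of $\Delta_0$. Cutting these cones along the zero sets of all $\psi_{ij}$ thus yields a complete fan $\Delta$. By Lemma~\ref{lem:facets} and \eqref{eq:heavy}, the type is constant on the interior of each maximal cone of $\Delta$, and it determines the surrounding cone of $\Delta_0$. Two maximal cones of $\Delta$ inside the same cone of $\Delta_0$ are separated by the sign of some $\psi_{ij}$. Then $a_ia_j<0$ on their interiors, so their types differ by \eqref{eq:heavy}. Lemma~\ref{lem:criteria}(i) applies.
\end{proof}

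Our counterexample is a prism. Write $I=[-1,1]$. For facets $E,E'$ of a polytope $R$, and for $a'\ne0$ and $s>0$, equation \eqref{eq:cone} gives
\begin{equation}\label{eq:prism}
(a',s)\in\B_{E\times I,E'\times I}\quad\Longleftrightarrow\quad\lambda a'\in E-E'\ \text{ for some }0<\lambda\le2/s\,.
\end{equation}

\begin{lem}\label{lem:product}
If $P$ has a bad triple of order $1$, then so does $P\times I$.
\end{lem}

\begin{proof}
Let $a'$ be in general position and $0<s<\|a'\|$. Then the bound on $\lambda$ in \eqref{eq:prism} is automatic. The facets $P\times\{\pm1\}$ share ridges with all facets $E\times I$, and $(a',s)$ does not lie in the cone over either of them. By Lemma~\ref{lem:facets}, the types of $(a',s)$ and $a'$ therefore determine each other. So it suffices to append the same small $s>0$ to the three points.
\end{proof}

\begin{thm}\label{thm:example}
Let
\[
R\ =\ \{x\in[-10,10]^3\colon |x_1+x_2+x_3|\le28,\ |2x_1+2x_2+x_3|\le47\}\,.
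\]
For every $d\ge4$, the polytope $R\times I^{d-3}$ has $2d+4$ facets and admits no bisection fan.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:criteria} and~\ref{lem:product} it suffices to find a bad triple for $P=R\times I$. The polytope $R$ is a cube with two opposite corners truncated twice. In the coordinates $y=(10,10,10)-x$, the two new facets at the corner $y=0$ are
\[
H=\conv\{(2,0,0),(0,2,0),(1,0,1),(0,1,1)\}\,,\qquad F=\conv\{(0,0,3),(1,0,1),(0,1,1)\}\,.
\]
The facet given by $x_3=10$ is
\[
G\ =\ \{y\colon y_3=0,\ 0\le y_1,y_2\le20,\ y_1+y_2\ge2\}\,.
\]
The facet $H$ shares edges with $F$ and with the three facets $y_i=0$. The facet $F$ shares edges with $y_1=0$ and $y_2=0$. Hence two distinct facets of $R$ share an edge, or have $\ell_\infty$-distance at least $14$, or form one of the pairs $\{F,G\}$ and $\{-F,-G\}$.

Consider the open cone
\[
\Omega\ =\ \{(p,q,-r,s)\colon p,q>0,\ p+q<r<2(p+q),\ r<7s\}\,.
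\]
Every facet normal of $P$ has constant non-zero sign on $\Omega$, and $\Omega$ lies in the cone over the facet $R\times\{1\}$. By Lemma~\ref{lem:facets}, membership in a bisection cone is thus constant on $\Omega$ for equal facets, for opposite facets, and for facets sharing a ridge. By \eqref{eq:prism}, pairs at distance at least $14$ do not occur on $\Omega$, since $\lambda r\le2r/s<14$. The remaining four ordered pairs have the bisection cones $\B=\B_{F\times I,G\times I}$ and $-\B$. The cone $-\B$ misses $\Omega$ by Lemma~\ref{lem:facets}(ii). So the type of a point of $\Omega$ depends only on whether it lies in $\B$.

Put $v=2(p+q)-r$, so that $0<v<r$ on $\Omega$. By \eqref{eq:prism}, a point of $\Omega$ lies in $\B$ if and only if $y+\lambda(p,q,-r)\in G$ for some $y\in F$ and $0<\lambda\le2/s$. The last coordinate forces $y_3=\lambda r$. This is possible if and only if $1\le\lambda r\le3$, and then $y_1+y_2=(3-\lambda r)/2$. The only remaining condition is $y_1+y_2+\lambda(p+q)\ge2$, which reads $\lambda v\ge1$ and implies $\lambda r\ge1$. So we need $1/v\le\lambda\le\min\{3/r,2/s\}$, and therefore
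\[
\B\cap\Omega\ =\ \{(p,q,-r,s)\in\Omega\colon 3v\ge r\text{ and }2v\ge s\}\,.
\]
Now take
\[
a=(5,5,-16,4)\,,\qquad b=(5,5,-12,18)\,,\qquad c=\tfrac12(a+b)=(5,5,-14,11)\,.
\]
These points lie in $\Omega$ and have $v=4$, $8$ and $6$, respectively. The point $a$ violates the first inequality, $b$ violates the second, and $c$ satisfies both strictly. This is a bad triple.
\end{proof}

\section{Critical chords}\label{sec:chords}

In this section we show that the bound $d\le2k+1$ in Theorem~\ref{thm:exist} is sharp for every $k$. Let $P=\{y\colon\inner{u}{y}\le1\text{ for all }u\in U\}$, where $U=-U$ is finite, and fix $a\neq0$.

A \textbf{chord} in direction $a$ is a pair $(y,\lambda)$ such that $\lambda>0$ and both $y$ and $y-\lambda a$ lie on $\partial P$. Its \textbf{active sets} $A$ and $B$ consist of the $u\in U$ whose inequality is tight at $y$ and at $y-\lambda a$, respectively. Its \textbf{active forms} are the linear forms
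\[
\inner{u}{\xi}\quad(u\in A)\,,\qquad\inner{u}{\xi-\mu a}\quad(u\in B)
\]
in the variables $(\xi,\mu)\in\R^d\times\R$. The chord is \textbf{regular} if they are linearly independent.

Suppose instead that there are $d+3$ active forms and that they have rank $d+1$. Then there are vectors $\gamma_u\in\R^2$, for $u\in A\sqcup B$, such that the linear dependencies among the forms are exactly the tuples $(\inner{\theta}{\gamma_u})_u$ with $\theta\in\R^2$. These vectors form the \textbf{Gale diagram} of the chord. For $\sigma\subseteq A\sqcup B$ let $K_\sigma=\cone\{\gamma_u\colon u\notin\sigma\}$.

\begin{dfn}
Such a chord is \textbf{$k$-critical} if the following hold.
\begin{itemize}
\item[(i)] The vectors $\gamma_u$ with $u\in A$ span $\R^2$, and so do those with $u\in B$.
\item[(ii)] There is exactly one $\sigma$ with $|\sigma|\le k+1$ and $K_\sigma\ne\R^2$. It meets both $A$ and $B$, and $K_\sigma$ is pointed and two-dimensional.
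\end{itemize}
\end{dfn}

Being $k$-critical is stable under small perturbations of $U$ that preserve the active sets. Multiplying the active forms by positive numbers only rescales the $\gamma_u$, so we need not normalize the forms when checking the definition.

\begin{prop}\label{prop:obstruction}
Let $a=x-x'$ with $x,x'\in\partial P$. Suppose that the chord $(x,1)$ is $k$-critical, and that all chords in direction $a$ other than $(x,1)$ and its mirror image $(-x',1)$ are regular. Then $P$ has a bad triple of order $k$.
\end{prop}

\begin{proof}
Let $\codim F+\codim G\le k+1$. If $a\notin\B_{F,G}$, then $\B_{F,G}$ misses a neighborhood of $a$. Otherwise some chord has $y\in F$ and $y-\lambda a\in G$. If it is regular, then its active equations form a linear system of full row rank. For every direction near $a$ this system has a solution near $(y,\lambda)$, which is a chord with the same active sets. So $a$ is interior to $\B_{F,G}$. Since $\B_{F,G}=\B_{-G,-F}$, it remains to consider pairs with $x\in F$ and $x'\in G$.

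Let $A,B$ be the active sets of $(x,1)$. By (i), no non-zero dependency is supported on $A$ alone or on $B$ alone, so each of $A$ and $B$ is linearly independent. The pairs in question thus correspond to the sets $\sigma\subseteq A\sqcup B$ with $|\sigma|\le k+1$ that meet both $A$ and $B$. Here $\sigma$ lists the inequalities that are tight on $F$ and on $G$.

The tangent cone of $\B_{F,G}$ at $a$ is $\cone(F-x)-\cone(G-x')+\R a$. Hence, for small $e$, we have $a+e\in\B_{F,G}$ if and only if there is $(\xi,\mu)$ such that the numbers
\[
s_u=-\inner{u}{\xi}\quad(u\in A)\,,\qquad s_u=\inner{u}{e}-\inner{u}{\xi-\mu a}\quad(u\in B)
\]
are non-negative and vanish on $\sigma$. A tuple $(s_u)$ has this form for some $(\xi,\mu)$ if and only if $\sum_us_u\gamma_u=\rho(e)$, where $\rho(e)=\sum_{u\in B}\inner{u}{e}\gamma_u$. So $a+e\in\B_{F,G}$ if and only if $\rho(e)\in K_\sigma$.

By (ii), $T_k(a+e)$ therefore records exactly whether $\rho(e)$ lies in one pointed two-dimensional cone $K$. The map $\rho$ is onto, by (i) and the independence of $B$. Choose two points outside $K$ whose midpoint is interior to $K$. Lifting them to small vectors $e$ gives a bad triple.
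\end{proof}

The regularity hypothesis can be achieved by a perturbation. We use the parametric transversality theorem \cite[Chapter 2, \S3]{GuP}: if a point is a regular value of a smooth map $\Psi(U,z)$, then it is a regular value of $\Psi(U,\cdot)$ for almost all $U$.

\begin{lem}\label{lem:perturb}
Let $a=x-x'$, and let $A,B$ be the active sets of the chord $(x,1)$. Suppose that $A,B,-A,-B$ are pairwise disjoint, and that none of their elements maximizes $\inner{\cdot}{a}$ on $U$. Then there are arbitrarily small centrally symmetric perturbations of $U$ that preserve the active sets at $x$ and $x'$ and have the following properties.
\begin{itemize}
\item[(i)] Every chord $(y,\lambda)$ in direction $a$ other than $(x,1)$ and $(-x',1)$ is regular.
\item[(ii)] If such a chord has $\lambda=1$, then the vectors in its two active sets are linearly independent when taken together.
\end{itemize}
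\end{lem}

\begin{proof}
Let $Z=\{\pm x,\pm x'\}$, and call the elements of $\pm(A\cup B)$ special. Each special $u$ satisfies $\inner{u}{z}=1$ for exactly one $z\in Z$. We let the pairs $\pm u$ vary independently, subject only to these equations.

Special vectors have $\inner{u}{a}\ne0$. After a first perturbation of the others, we may assume that $\inner{u}{a}\ne0$ for all $u\in U$, and that $\inner{\cdot}{a}$ has a unique, non-special maximizer $u_0$. We restrict to a neighborhood in which this persists and in which the active sets at $x$ and $x'$ do not change.

Let $A',B'$ be the active sets of a chord $(y,\lambda)$. Then $\inner{\cdot}{a}$ is positive on $A'$ and negative on $B'$. If $u\in A'$ and $-u\in B'$, then $\lambda\inner{u}{a}=2\ge\lambda\|a\|$, so $u=u_0$. Thus each pair $\pm u$ other than $\pm u_0$ occurs at most once in $A'\sqcup B'$.

Fix sets $A',B'$ with these properties, write $y'=y-\lambda a$, and consider
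\[
\Psi(U,y,\lambda)\ =\ \bigl((\inner{u}{y})_{u\in A'},\,(\inner{u}{y'})_{u\in B'}\bigr)
\]
on the open set where $\lambda>0$, $y,y'\notin Z$ and $y'\ne-y$. We claim that the derivative of $\Psi$ with respect to $U$ is onto wherever $\Psi=(1,\dots,1)$. A non-special vector that occurs once can change its coordinate freely. So can a special one, since $\inner{u}{y}=\inner{u}{z}=1$ and $y\ne z$ imply that $y$ and $z$ are linearly independent, and likewise for $y'$. If $\pm u_0$ occurs twice, then $\inner{u_0}{y}=1=-\inner{u_0}{y'}$ and $y'\ne-y$. So $y$ and $y'$ are linearly independent, and both coordinates can be changed freely. This proves the claim.

Hence, for almost all $U$ and all of the finitely many $(A',B')$, the point $(1,\dots,1)$ is a regular value of both $\Psi(U,\cdot,\cdot)$ and $\Psi(U,\cdot,1)$. This gives (i) and (ii) for all chords in the domain of $\Psi$.

A chord with an endpoint in $Z$ is $(x,1)$ or $(-x',1)$, because no facet is parallel to $a$. The chord with $y'=-y$ has active sets $\{u_0\}$ and $\{-u_0\}$, so it is regular. It has $\lambda=2/\inner{u_0}{a}>1$, as $u_0$ is not special.
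\end{proof}

\begin{thm}\label{thm:dense}
Let $k\geq1$ and $d\ge2k+2$. Every centrally symmetric convex body in $\R^d$ is a Hausdorff limit of centrally symmetric polytopes that admit no bisection fan of order $k$.
\end{thm}

\begin{proof}
We first construct the Gale diagram. Let $w_0,\dots,w_{2k+2}$ be the vertices of a regular polygon centered at $0$, in cyclic order. Take $w_0$ with multiplicity $d-2k\ge2$, take $w_{k+1}$ twice, and take all other vertices once. This gives $d+3$ vectors $\gamma_i$.

We have $K_\sigma\ne\R^2$ if and only if $\sigma$ contains all the vectors in some open half-plane bounded by a line through $0$. Each such half-plane contains a run of $k+1$ consecutive vertices. Every run except $\sigma_0=\{w_{k+2},\dots,w_{2k+2}\}$ contains $w_0$ or $w_{k+1}$, and so has total multiplicity at least $k+2$. Hence $\sigma_0$ is the only set of size at most $k+1$ with $K_\sigma\ne\R^2$. Its cone is $\cone\{w_0,w_{k+1}\}$, which is pointed and two-dimensional.

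Split the indices into $A$ and $B$ so that both contain copies of $w_0$ and $w_{k+1}$, with $w_{k+2}$ in $A$ and $w_{2k+2}$ in $B$. Both parts meet every run, so both span $\R^2$ positively. After positive rescaling we may thus assume $\sum_A\gamma_i=\sum_B\gamma_i=0$. The plane $D=\{(\inner{\theta}{\gamma_i})_i\colon\theta\in\R^2\}$ then lies in the $(d+1)$-dimensional space
\[
W\ =\ \Bigl\{\alpha\in\R^{A\sqcup B}\colon\sum\nolimits_A\alpha_i=\sum\nolimits_B\alpha_i=0\Bigr\}\,.
\]

It suffices to approximate a centrally symmetric polytope $P_0$. Let $F,G$ be facets of $P_0$ that share a ridge. Choose $a$ close to a non-zero vector of $u_F^\perp\cap u_G^\perp$, with $\inner{u_F}{a}>0>\inner{u_G}{a}$. Then none of $\pm u_F,\pm u_G$ maximizes $\inner{\cdot}{a}$ among the facet normals. By Lemma~\ref{lem:facets}(iii), $a$ is interior to $\B_{F,G}$. After scaling, $a=x-x'$ with $x$ and $x'$ in the relative interiors of $F$ and $G$.

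Since $\dim a^\perp=d-1=\dim W/D$, there are vectors $p_i\in a^\perp$ such that the kernel of $\alpha\mapsto\sum_i\alpha_ip_i$ on $W$ is $D$. For small $\varepsilon>0$, replace the normals $\pm u_F$ and $\pm u_G$ by
\[
\pm\frac{u_F+\varepsilon p_i}{1+\varepsilon\inner{p_i}{x}}\quad(i\in A)\,,\qquad\pm\frac{u_G+\varepsilon p_i}{1+\varepsilon\inner{p_i}{x'}}\quad(i\in B)\,.
\]
The resulting polytopes tend to $P_0$ as $\varepsilon\to0$, and the active sets of $(x,1)$ are indexed by $A$ and $B$.

Discard the positive denominators, and let $\alpha$ be a dependency among the active forms. The coefficient of $\mu$ gives $\sum_B\alpha_i=0$. Substituting $\xi=a$ and $\mu=1$ gives $\sum_A\alpha_i=0$. What remains is $\sum_i\alpha_ip_i=0$. So the dependencies are exactly the elements of $D$, and the chord is $k$-critical. For small $\varepsilon$ the hypotheses of Lemma~\ref{lem:perturb} hold. After the perturbation provided by that lemma, Proposition~\ref{prop:obstruction} yields a bad triple.
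\end{proof}

\begin{cor}
All centrally symmetric $d$-polytopes admit a bisection fan of order $k$ if and only if $d\le2k+1$.
\end{cor}

\section{Polar duals}\label{sec:polar}

In this section we show that polarity does not preserve the existence of the bisection fan. We call a polytope $E$ \textbf{covering} if every vector parallel to $E$ lies in $\cone(E-v)$ for some vertex $v$ of $E$. Points and segments are covering, and so are products of covering polytopes. For a regular pentagon or hexagon, the interiors of the cones $\cone(E-v)$ already contain all non-zero vectors of the plane. Hence small perturbations of these polygons are covering as well.

\begin{prop}\label{prop:good}
Let $R\subset\R^3$ be a centrally symmetric polytope whose facets are covering, and let $d\ge4$. If $P$ is the polar of $Q=R\times I^{d-3}$, then $\Delta_P$ is the bisection fan of $P$.
\end{prop}

\begin{proof}
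By Lemma~\ref{lem:criteria}(i), we have to rule out generic points $a,b$ of the same type in different maximal cones. After moving such points slightly, the segment from $a$ to $b$ leaves the cone of $a$ at a point $c$ in the relative interior of a $(d-1)$-dimensional cone of $\Delta_P$.

By Corollary~\ref{cor:walls}, $c$ lies in a lower-dimensional cone $\B_{F,G}$. By Lemma~\ref{lem:member}, this cone contains the whole wall, so it has dimension $d-1$. Thus $\Lambda_F\cap\Lambda_G$ is spanned by one vector $(w,\beta)$, the wall lies in $w^\perp$, and we may assume $\inner{w}{a}>0>\inner{w}{b}$. Write $F^\diamond=A_1\times A_2$ and $G^\diamond=B_1\times B_2$, where $A_1,B_1$ are faces of $R$ and $A_2,B_2$ are faces of the cube, all possibly improper.

\smallskip
Case $\beta\ne0$. The affine hulls of $F^\diamond$ and $G^\diamond$ meet exactly in $w/\beta$. So the affine hulls of $A_2$ and $B_2$ meet in a single point, which must be a common vertex $z$ of $A_2$ and $B_2$. Let $F'\supseteq F$ and $G'\supseteq G$ be the faces of $P$ dual to $A_1\times\{z\}$ and $B_1\times\{z\}$. Then $(w,\beta)\in\Lambda_{F'}\cap\Lambda_{G'}$, and hence $c\in\B_{F',G'}\subseteq w^\perp$.

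The function $\delta_{F',G'}$ evaluates $g$ at a point of the three-dimensional face $R\times\{z\}$. Write $c=sa+tb$ with $s,t>0$. Proposition~\ref{prop:key}, applied to $sa$ and $tb$, gives
\[
0\ =\ \delta_{F',G'}(c)\ =\ s\,\delta_{F',G'}(a)+t\,\delta_{F',G'}(b)\,.
\]
So $a\in\B_{F',G'}\subseteq w^\perp$, a contradiction.

\smallskip
Case $\beta=0$. Now $w$ spans the space of vectors parallel to both $F^\diamond$ and $G^\diamond$. We claim that there are vertices $u$ of $F^\diamond$ and $u'$ of $G^\diamond$ with
\[
-w\in\cone(F^\diamond-u)\qquad\text{and}\qquad w\in\cone(G^\diamond-u')\,.
\]
This is clear if $A_1$ and $B_1$ are proper faces of $R$, since then $F^\diamond$ and $G^\diamond$ are covering. They cannot both equal $R$, because the common directions form only a line. If one of them equals $R$, then the component of $\pm w$ in $\R^3$ is parallel to the other, which is covering. This component then lies in $\cone(R-v)$ for some vertex $v$, and the claim follows again.

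Let $F'\supseteq F$ and $G'\supseteq G$ be the facets of $P$ dual to $u$ and $u'$. For $x\in F'$ and $y\in Q$ we have $\inner{y-u}{x}\le0$, so $\inner{w}{\cdot}\ge0$ on $F'$. Likewise $\inner{w}{\cdot}\le0$ on $G'$. Therefore $\B_{F',G'}$ contains $c$ and lies in the half-space $\inner{w}{\cdot}\ge0$. In particular, it does not contain $b$.

Since $\inner{u}{a}$ and $\inner{u}{b}$ have the same non-zero sign, $\inner{u}{c}\ne0$. So $F'\ne G'$ by Lemma~\ref{lem:facets}(i), and $\B_{F',G'}$ is full-dimensional. It is then a union of maximal cones of $\Delta_P$, and so it contains one of the two maximal cones at $c$. This must be the cone of $a$, which contradicts $T_1(a)=T_1(b)$.
\end{proof}

\begin{thm}\label{thm:polar}
For every $d\ge4$ there is a centrally symmetric $d$-polytope that admits a bisection fan while its polar does not.
\end{thm}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2$. Consider the icosahedron whose vertices are the cyclic permutations of $(0,\pm3,\pm3\varphi)$, and let $R_0$ be the convex hull of the points trisecting its edges. This truncated icosahedron is simple, and its facets are regular pentagons and hexagons. So Proposition~\ref{prop:good} applies to every $R$ obtained by a small centrally symmetric perturbation of its facet normals. By Lemma~\ref{lem:product}, it suffices to find such an $R$ for which $R\times I$ has a bad triple.

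The point $x'=(0,3\varphi,0)$ is the midpoint of the edge of $R_0$ between the facets with normals $n_1$ and $n_2$. The point $x=(0,1,3\varphi)$ is the vertex on the facets with normals $n_3$, $n_4$ and $n_5$. Here
\[
n_1=(0,\varphi^2,-1)\,,\quad n_2=(0,\varphi^2,1)\,,\quad n_3=(0,1,\varphi)\,,\quad n_{4},n_5=(\pm1,0,\varphi^2)\,.
\]
The support number is $3\varphi+4$ for the pentagon $n_3$, and $3\varphi^3$ for the four hexagons. For $a=x-x'=(0,1-3\varphi,3\varphi)$, the products $\inner{n_i}{a}$ are
\[
-8\varphi-2\,,\quad-2\varphi-2\,,\quad4\,,\quad3\varphi^3\,,\quad3\varphi^3\,.
\]
After division by the support numbers, they all have absolute value less than $1.2$. The pentagon with normal $(0,-1,\varphi)$ gives $(6\varphi+2)/(3\varphi+4)>1.3$. So Lemma~\ref{lem:perturb} applies to the chord $(x,1)$ of $R_0$. Let $R$ be a sufficiently small perturbation as in that lemma.

Now consider the chord of $R_0\times I$ from $(x',-1)$ to $(x,1)$, in direction $(a,2)$. Its seven active forms, in the variables $(\xi,\eta,\mu)\in\R^3\times\R\times\R$, are
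\[
A\colon\ \inner{n_3}{\xi},\ \inner{n_4}{\xi},\ \inner{n_5}{\xi},\ \eta\,;\qquad B\colon\ \inner{n_1}{\xi-\mu a},\ \inner{n_2}{\xi-\mu a},\ -\eta+2\mu\,.
\]
Index the two forms involving $\eta$ by $+$ and $-$. Solving for the dependencies in terms of the coefficients at $n_1$ and $n_2$ gives the following Gale diagram, listed with rounded polar angles.
\[
\begin{array}{c|c|c|c|c}
\gamma_1&\gamma_4=\gamma_5&\gamma_2&\gamma_+=\gamma_-&\gamma_3\\\hline
(1,0)&(1,\varphi^{-1})&(0,1)&-(4\varphi+1,\varphi+1)&-\varphi^2(1,1)\\
0^\circ&31.7^\circ&90^\circ&199.3^\circ&225^\circ
\end{array}
\]
Deleting any one of the five directions leaves only angular gaps below $180^\circ$. The only way to delete two neighboring directions by removing two vectors is $\sigma=\{1,3\}$. The remaining vectors then span a pointed cone of angle about $167.6^\circ$. So the chord is $1$-critical, and it remains so in $R\times I$.

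It remains to check that every chord of $R\times I$ in direction $(a,2)$, other than this one and its mirror image, is regular. Such a chord has $\lambda\le1$. If its projection to $\R^3$ is a chord of $R$, then it is different from $(x,1)$ and $(-x',1)$, and Lemma~\ref{lem:perturb} applies to it. If not, at most one projected endpoint lies on $\partial R$, and the normals active there are independent because $R$ is simple. In both cases the active forms coming from $R$ are independent. If $\lambda=1$, they also stay independent after setting $\mu=0$.

Adding one of the forms $\eta$ and $-\eta+2\mu$ preserves independence. Both are active only if $\lambda=1$. They then span the same space as $\eta$ and $\mu$, so independence is preserved again. Proposition~\ref{prop:obstruction} now gives a bad triple for $R\times I$.
\end{proof}

\section{Outlook}\label{sec:outlook}

The results above determine the dimensions, and the numbers of facets, for which a bisection fan is guaranteed. They do not characterize the individual polytopes that have one when $d\geq4$. Nor do they answer \cite[Question 1]{JJ}, which asks when the bisection fan is the common refinement of the face fan and the arrangement of the hyperplanes $u_F^\perp$. By Lemma~\ref{lem:facets}, it is sufficient for this that any two non-opposite facets share a ridge.

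In all our counterexamples the obstruction is an equivalence class that fails to be convex near a cone of codimension two. We do not know whether there are also obstructions of a global nature.

\begin{quest}
Is the set of points in general position with a given type always connected?
\end{quest}

\begin{thebibliography}{9}

\bibitem{BS} L.~J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. (2) \textbf{135} (1992), 527--549.

\bibitem{CJS} F. Criado, M. Joswig and F. Santos, \emph{Tropical bisectors and Voronoi diagrams}, Found. Comput. Math. \textbf{22} (2022), 1923--1960.

\bibitem{Dey} T.~K. Dey, \emph{On counting triangulations in $d$ dimensions}, Comput. Geom. \textbf{3} (1993), 315--325.

\bibitem{GP} J.~E. Goodman and J. Pach, \emph{Cell decomposition of polytopes by bending}, Israel J. Math. \textbf{64} (1988), 129--138.

\bibitem{GuP} V. Guillemin and A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

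\bibitem{HM} \'A.~G. Horv\'ath and H. Martini, \emph{Bounded representation and radial projections of bisectors in normed spaces}, arXiv:1002.0058.

\bibitem{JJ} A. Jal and K. Jochemko, \emph{Polyhedral combinatorics of bisectors}, Adv. Geom. \textbf{25} (2025), 147--174. Statement numbers refer to arXiv:2308.14372.

\bibitem{Ziegler} G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}
\end{document}
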